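\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[theo]{Hypothesis}
\numberwithin{equation}{section}
\def\bG{\mathbf{G}}\def\bL{\mathbf{L}}\def\bM{\mathbf{M}}\def\bA{\mathbf{A}}
\def\bK{\mathbf{K}}\def\bS{\mathbf{S}}\def\bV{\mathbf{V}}\def\bD{\mathbf{D}}
\def\bC{\mathbf{C}}\def\bY{\mathbf{Y}}
\def\cC{\mathcal{C}}\def\cI{\mathcal{I}}\def\cX{\mathcal{X}}
\def\cE{\mathcal{E}}\def\cO{\mathcal{O}}
\def\Irr{\operatorname{Irr}}\def\Ind{\operatorname{Ind}}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\PGL{\mathrm{PGL}}
\def\sR{{}^*\!R}\def\wt{\widetilde}\def\eps{\epsilon}

\title{\bf Sylow intersections and the McKay correspondence\\ for groups of Lie type}
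\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evseev conjectured that McKay bijections can be chosen compatible with restriction to the Sylow normalizer, modulo characters induced from subgroups attached to Sylow intersections. We prove this for the finite simple groups of Lie type, other than the Tits group, at every non-defining prime $\ell\geq5$. We obtain the strong form of the correspondence, which was predicted only for abelian Sylow subgroups. We also show that an irreducible character of such a group has degree divisible by $\ell$ exactly when it is an integral combination of these induced characters.
\end{abstract}

\section{Introduction}

Let $X$ be a finite group, $P$ a Sylow $\ell$-subgroup and $N=N_X(P)$. The McKay conjecture, now a theorem of Cabanes--Sp\"ath \cite{CS}, states that $|\Irr_{\ell'}(X)|=|\Irr_{\ell'}(N)|$. It does not relate the two sets through restriction of characters. Evseev \cite{Ev13} proposed such a relation, modelled on the Green correspondence. In this paper we establish it for groups of Lie type in non-defining characteristic.

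To state it, write $\cC(Y)=\mathbb Z\Irr(Y)$, and let $\cC^\ell(Y)$ be the span of the irreducible characters of degree divisible by $\ell$. Borrowing a term used by Moret\'o and Rizo for elements (see \cite{Mor}), call an $\ell$-subgroup \emph{picky} in $X$ if it lies in only one Sylow $\ell$-subgroup of $X$. For $Y\leq X$, let $\cI_X(Y)$ be the span of the characters induced to $Y$ from subgroups whose Sylow $\ell$-subgroups are not picky in $X$. By \cite[Theorem 1.4]{Ev13}, restriction gives an isomorphism
\[\cC(X)/\cI_X(X)\simeq\cC(N)/\cI_X(N).\]
Evseev considers the following properties.
\begin{description}
\item[(IRC)] There are a bijection $\Omega:\Irr_{\ell'}(X)\to\Irr_{\ell'}(N)$ and signs $\eps_\chi$ such that $\chi_N-\eps_\chi\Omega(\chi)\in\cI_X(N)$ for all $\chi\in\Irr_{\ell'}(X)$.
\item[(WIRC)] The same holds with $\cC^\ell(N)+\cI_X(N)$ in place of $\cI_X(N)$.
\item[(pRes)] Restriction maps $\cC^\ell(X)$ into $\cC^\ell(N)+\cI_X(N)$.
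\item[(pInd)] Induction maps $\cC^\ell(N)$ into $\cC^\ell(X)+\cI_X(X)$.
\end{description}
He conjectures that (IRC) holds when $P$ is abelian, and that the other three properties always hold \cite[Conjectures 1.5 and 1.6]{Ev13}. He verified cases including many groups of Lie type in defining characteristic \cite{Ev13} and the symmetric groups \cite{Ev17}. To our knowledge, both conjectures were open for groups of Lie type in non-defining characteristic.

\begin{theoA}\label{thm:A}
Let $\bG$ be a simple simply connected algebraic group in characteristic $p$, with a Steinberg endomorphism $F$ such that $\bG^F$ is not ${}^2B_2(2)$ or ${}^2F_4(2)$. Let $X$ be a quotient of $\bG^F$ by a central subgroup. Then $X$ satisfies {\rm(IRC)}, {\rm(pRes)} and {\rm(pInd)} for every prime $\ell\geq5$ different from $p$.
\end{theoA}

There is no assumption on $P$ or on the size of the field, and $\ell$ may be bad for $\bG$ or divide $|Z(\bG^F)|$. Properties (pRes) and (pInd) come from a sharper statement.

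\begin{theoA}\label{thm:B}
Let $X$ and $\ell$ be as in Theorem \ref{thm:A}, and let $Y\in\{X,N\}$.
\begin{enumerate}
\item A character in $\Irr(Y)$ has degree divisible by $\ell$ if and only if it lies in $\cI_X(Y)$.
\item If $P$ is non-abelian, then $\cC(Y)/\cI_X(Y)$ is annihilated by $\ell$.
\end{enumerate}
\end{theoA}

The closest earlier results concern degrees and values. Malle \cite{Mal} constructed a bijection from $\Irr_{\ell'}(\bG^F)$ to the corresponding set for the normalizer of a Sylow torus, preserving degrees modulo $\ell$ up to sign. Malle--Schaeffer Fry \cite{MSF} compared character values at picky elements. Membership of $\cI_X(N)$ is an integrality condition that goes beyond both kinds of information. Theorem \ref{thm:A} gives the degree congruences of Isaacs--Navarro \cite{IN} for $X$, and also gives $\chi(g)=\eps_\chi\Omega(\chi)(g)$ for all $g\in N$ whose $\ell$-part generates a picky subgroup. We do not treat the primes $2$ and $3$, the exceptional covering groups, or the version of the conjectures for blocks of non-maximal defect.

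The proof compares ordinary restriction with Lusztig restriction. Modulo $\cI_X$, the two agree for the connected centralizer of $Z(P)$, and the relevant components of this group have type $A$ and $\ell$-power degree. This shows that the class of a character is determined by its multiplicities in the Lusztig inductions from a minimal $e$-split Levi subgroup. Generalized Harish-Chandra theory then matches these multiplicities with local ones.

Section \ref{sec:pre} contains preliminaries and the comparison of the two restrictions. We compute in type $A$ in Section \ref{sec:typeA} and reduce to that situation in Section \ref{sec:red}. Section \ref{sec:HC} supplies the parametrization of $e$-Harish-Chandra series, and Section \ref{sec:IN} the degree congruences for relative Weyl groups. Both theorems are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

\subsection{Ideals of induced characters}

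A \emph{family} in $X$ is a set $\cX$ of $\ell$-subgroups closed under conjugation and passage to subgroups. For $Y\leq X$, let $\cI(Y,\cX)$ be the span of the characters induced to $Y$ from subgroups whose Sylow $\ell$-subgroups belong to $\cX$. These are ideals of $\cC(Y)$. They are preserved by induction and conjugation and, by the Mackey formula, by restriction.

For $f,g\in\cC(Y)$ we say that $f\equiv g$ \emph{in $X$} if $f-g\in\cI_X(Y)$. An integer $c$ stands for $c\cdot1_Y$. If $Y$ contains a Sylow $\ell$-subgroup of $X$, then $f\equiv g$ implies that $\ell$ divides $f(1)-g(1)$.

\begin{lem}\label{lem:basic}
Let $Y\leq X$.
\begin{enumerate}
\item An $\ell$-subgroup of $Y$ that is picky in $X$ is picky in $Y$, and its image is picky in every quotient of $Y$. Hence congruences in $Y$, and congruences inflated from quotients of $Y$, remain valid in $X$.
\item If $Z_0\leq Z(X)\cap Y$, then an $\ell$-subgroup is picky in $X$ if and only if its image is picky in $X/Z_0$. Taking $Z_0$-fixed points maps $\cI_X(Y)$ into $\cI_{X/Z_0}(Y/Z_0)$.
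\item If $Q\leq P$ is picky, then $N_X(Q)\leq N$. Moreover $(\Ind_N^Xg)_N\equiv g$ for all $g\in\cC(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q\leq P\cap Y$ be picky in $X$. Every Sylow subgroup of $Y$ containing $Q$ lies in $P$, so it equals $P\cap Y$. A Sylow subgroup of a quotient of $Y$ that contains the image of $Q$ lifts to a Sylow subgroup containing $Q$. This gives (i). For (ii), the Sylow subgroups of $X$ and $X/Z_0$ correspond bijectively, and the fixed points of a character induced from $D$ are induced from $DZ_0/Z_0$. The first claim of (iii) is clear, and the second is the Mackey formula.
\end{proof}

\begin{lem}\label{lem:Brauer}
Let $f\in\cC(Y)$. Suppose that $f_E\in\cI(E,\cX)$ for every $E=\langle y\rangle\times Q\leq Y$, where $y$ is an $\ell'$-element and $Q$ is an $\ell$-subgroup outside $\cX$. Then $f\in\cI(Y,\cX)$.
\end{lem}

\begin{proof}
Apply Brauer's induction theorem to $1_Y$ and multiply by $f$. We see that it suffices to prove $f_E\in\cI(E,\cX)$ for all elementary subgroups $E$. This is known if $E$ is $\ell$-elementary. Otherwise $E=C\times E'$, with $C$ a cyclic $\ell$-group and $E'$ an $\ell'$-group. The hypothesis for cyclic groups shows that $f(g)=0$ whenever $\langle g_\ell\rangle\notin\cX$. So either $f_E=0$, or $f_E$ vanishes outside $C_0\times E'$, where $C_0$ is the largest subgroup of $C$ in $\cX$. In the second case $f_E$ is fixed under multiplication by $\Irr(C/C_0)$, and so it is induced from a virtual character of $C_0\times E'$.
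\end{proof}

\subsection{Lusztig induction and restriction}

Algebraic groups are defined over $\overline{\mathbb F}_p$ with $p\neq\ell$. They are written in bold, and their groups of $F$-fixed points in italics. The next two lemmas are character-theoretic forms of results on the cohomology of varieties with a finite group action due to Rickard \cite{Ric}; compare also \cite{BDR}.

\begin{lem}\label{lem:Lefschetz}
Let $X$ act on a quasi-projective variety $\bY$, and let $\cX$ be a family containing every $\ell$-subgroup that fixes a point. Then the Lefschetz character of $H_c^*(\bY)$ lies in $\cI(X,\cX)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:Brauer} we may restrict to $E=\langle y\rangle\times Q$. For $D\leq Q$, let $\bY_D$ be the locally closed set of points whose stabilizer in $Q$ is $D$. The Lefschetz character of $\bY$ is the sum, over the classes of subgroups $D$, of the Lefschetz characters of the $\bY_D$ induced from $\langle y\rangle\times N_Q(D)$. Since $N_Q(D)/D$ acts freely on $\bY_D$, the fixed point formula \cite[Theorem 3.2]{DL} shows that the Lefschetz character of $\bY_D$ vanishes outside $\langle y\rangle\times D$. Viewed on $\langle y\rangle\times N_Q(D)/D$, it is therefore induced from $\langle y\rangle$. Finally, $D\in\cX$ whenever $\bY_D$ is non-empty.
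\end{proof}

\begin{lem}\label{lem:Lusztig}
Let $\bG$ be connected reductive, $\bM$ an $F$-stable Levi subgroup and $\cX$ a family in $G$. The following hold for any choice of parabolic subgroup.
\begin{enumerate}
\item If all $\ell$-subgroups of $M$ lie in $\cX$, then $R_M^G(\cC(M))\subseteq\cI(G,\cX)$.
\item If $C_\bG^\circ(Q)\leq\bM$ for every $\ell$-subgroup $Q\leq M$ outside $\cX$, then $\sR_M^Gf-f_M\in\cI(M,\cX)$ for all $f\in\cC(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bV$ be the unipotent radical of the parabolic subgroup. Both maps are defined by the action $(g,m)x=gxm^{-1}$ of $G\times M$ on
\[\bY=\{x\in\bG\mid x^{-1}F(x)\in\bV\}.\]
The maps defined by a character induced from $D\leq G\times M$ take values among virtual characters induced from the corresponding projections of $D$.

Suppose that an $\ell$-subgroup of $G\times M$, with projections $Q_1$ and $Q_2$, fixes $x\in\bY$. Then $Q_1=xQ_2x^{-1}$, and $u=x^{-1}F(x)$ centralizes $Q_2$. Some cocharacter of $Z^\circ(\bM)$ contracts $\bV$ to $1$, and it centralizes $Q_2$. Hence $u\in C^\circ_\bG(Q_2)$. Lang's theorem gives $x\in G\,C_\bG^\circ(Q_2)$, so $Q_1$ and $Q_2$ are $G$-conjugate. Now (i) follows from Lemma \ref{lem:Lefschetz}.

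The closed subvariety $G\subseteq\bY$ defines ordinary restriction. If $x\notin G$, then $u\notin\bM$, so $Q_2\in\cX$ under the hypothesis of (ii). Thus (ii) follows from Lemma \ref{lem:Lefschetz} applied to $\bY\setminus G$.
\end{proof}

We also use the following standard facts, for which see \cite{Bon,GM}. Lusztig induction is transitive and preserves rational Lusztig series, and Lusztig restriction commutes with restriction along a regular embedding. For semisimple $s\in G^*$, the order of $C_{\bG^*}(s)/C^\circ_{\bG^*}(s)$ divides that of $Z(\bG)/Z^\circ(\bG)$, and the same holds for the groups of fixed points. Finally,
\begin{equation}\label{eq:Jordan}
\text{if }C^\circ_{\bG^*}(s)C_{G^*}(s)\leq\bM^*,\text{ then }\pm R_M^G:\cE(M,s)\to\cE(G,s)\text{ is a bijection.}
\end{equation}

\subsection{Sylow tori}\label{sec:Sylow}

\begin{hyp}\label{hyp:main}
The pair $(\bG,F)$ and the prime $\ell\geq5$ are as in Theorem \ref{thm:A}, and $\ell$ divides $|G|$.
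\end{hyp}

If $F$ defines an $\mathbb F_q$-structure, let $e$ be the order of $q$ modulo $\ell$, and let $\bS$ be a Sylow $\Phi_e$-torus \cite{BM}. For Suzuki and Ree groups, use instead the cyclotomic factor over $\mathbb Q(\sqrt p)$ whose value is divisible by $\ell$. Put
\[\bL=C_\bG(\bS),\qquad H=N_G(\bS)=N_G(\bL),\qquad W=H/L.\]
By \cite[Theorem 5.14 and Section 8]{Mal}, we can choose a Sylow $\ell$-subgroup $P$ of $G$ with
\begin{equation}\label{eq:Malle}
N=N_G(P)\leq H.
\end{equation}
The order of $[\bL,\bL]^F$ is prime to $\ell$. Thus $L=Z\times L'$, where $Z=P\cap L$ is central in $\bL$ and $L'$ is an $\ell'$-group. Write $U=PL/L$. The Frattini argument gives $N/(N\cap L)\simeq N_W(U)$.

\section{Congruences in type $A$}\label{sec:typeA}

Throughout this section $\ell\geq5$. We write $\GL_n^\eps(q)=\GL_n(\eps q)$ for the general linear group if $\eps=1$, and for the general unitary group if $\eps=-1$.

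\subsection{Linear and unitary groups}

\begin{lem}\label{lem:GL}
Let $\Gamma=\GL_n^\eps(q)$, where $n=\ell^k>1$ and $\ell\mid q-\eps$. Let $T$ be the diagonal torus, $U$ a Sylow $\ell$-subgroup of $S_n$, and put $P=T_\ell\rtimes U$ and $P_0=P\cap\SL_n^\eps(q)$.
\begin{enumerate}
\item The group $P_0$ is absolutely irreducible, and $N_\Gamma(P_0)$ normalizes $T$ and $P$. If $\SL_n^\eps(q)\leq X\leq\Gamma$, then an $\ell$-subgroup of $X$ is picky in $X$ if and only if it is picky in $\Gamma$.
\item Picky subgroups of $S_n$ are transitive, and picky subgroups of $\Gamma$ are absolutely irreducible.
\item In $\Gamma$ we have $\ell\equiv0$, and $\rho\equiv\langle\rho,R_T^\Gamma1\rangle$ for every unipotent character $\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The coordinate lines afford distinct characters of $T\cap P_0$, and $U\leq P_0$ permutes them transitively. By \eqref{eq:Malle} for $\SL_n^\eps(q)$ and Sylow's theorem, $T$ is the only conjugate of $T$ normalized by $P_0$. So $N_\Gamma(P_0)$ normalizes $T$ and $P=T_\ell P_0$. In particular $P_0$ determines $P$, which gives the last claim.

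(ii) The orbits of an intransitive $\ell$-subgroup of $S_n$ can be grouped into $\ell$ sets of size $n/\ell$. Such a subgroup therefore lies in the base group of a wreath product $U_0\wr S_\ell$, with $U_0$ a Sylow subgroup of $S_{n/\ell}$. As $S_\ell$ has more than one Sylow $\ell$-subgroup, it is not picky.

Now let $Q\leq\Gamma$ be an $\ell$-subgroup that is not absolutely irreducible. It centralizes a non-central $F$-stable torus, so it lies in a proper Levi subgroup $\prod_j\GL_{m_j}((\eps q)^{d_j})$. If there are at least two factors, a conjugate of $Q$ lies in $T_\ell\rtimes U'$ with $U'\leq S_n$ intransitive. Then $Q$ is not picky, by Lemma \ref{lem:basic}(i).

If there is one factor, then $\ell\mid d_1$. The integer $((\eps q)^\ell-1)/(\eps q-1)$ exceeds $\ell$ and has $\ell$-part $\ell$, so it has a prime divisor $r\neq\ell$. The order of $\eps q$ modulo $r$ is $\ell$, whence $r>\ell$ and $r\nmid q-\eps$. By (i), $|N_\Gamma(P)|$ divides $(q-\eps)^n|U|(\ell-1)^k$, which is prime to $r$. But $Q$ centralizes an element of order $r$, so it is not picky, by Lemma \ref{lem:basic}(iii).

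(iii) The unipotent virtual characters are the $R_\eta=\frac1{n!}\sum_w\eta(w)R_{T_w}^\Gamma1$ with $\eta\in\cC(S_n)$, where $T_1=T$. The permutation characters on Young subgroups form a basis of $\cC(S_n)$. For each of them, $R_\eta$ is the Lusztig induction of the trivial character of the corresponding Levi subgroup. By (ii) and Lemma \ref{lem:Lusztig}(i), all these $R_\eta$ are congruent to $0$ except $R_1=1$. Hence $R_\eta\equiv\eta(c)$ for every $\eta$, where $c$ is an $n$-cycle.

Take $R_\eta=R_{M'}^\Gamma1$ with $M'=\GL_{n/\ell}((\eps q)^\ell)$. In the expansion of $1_{M'}$, the Coxeter torus has coefficient $\ell/n$, so $\eta(c)=\ell$. Since $R_{M'}^\Gamma1\equiv0$, we get $\ell\equiv0$. Finally, $\eta(c)$ and $\eta(1)=\langle R_\eta,R_T^\Gamma1\rangle$ agree modulo $\ell$ for every $\eta$.
\end{proof}

\subsection{Groups with components of $\ell$-power degree}

\begin{hyp}\label{hyp:A}
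The group $\bM$ is connected reductive, and $[\bM,\bM]=\bA\times\bK$ with $F$-stable factors. The order of $K$ is prime to $\ell$, while $\bA$ is simply connected of type $A$ with $A=\prod_{i=1}^t\SL_{n_i}^{\eps_i}(q_i)$. Here $t\geq1$, each $n_i>1$ is a power of $\ell$, and $\ell\mid q_i-\eps_i$.
\end{hyp}

In this situation, let $\bL$ be the centralizer in $\bM$ of the diagonal torus of $\bA$, and put $W_M=N_M(\bL)/L=\prod S_{n_i}$. As before, $L=Z\times L'$ with $Z$ a central Sylow $\ell$-subgroup. Let $P\leq N_M(\bL)$ be a Sylow $\ell$-subgroup of $M$, with image $U$ in $W_M$. Put
\[N_M=N_M(P),\qquad \bar L=M/A\simeq L/(L\cap A),\qquad \Lambda=\Irr(\bar L).\]
The image of $M$ in $\PGL_{n_i}^{\eps_i}(q_i)$ contains the projective special group. So, by Lemmas \ref{lem:basic} and \ref{lem:GL}(i), a picky subgroup of $M$ has picky image there, and the congruences of Lemma \ref{lem:GL}(iii) pull back to $M$.

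\begin{lem}\label{lem:NM}
Assume Hypothesis \ref{hyp:A}. Then $Z(P)=Z(\bM)^F_\ell$ and $N_M\leq N_M(\bL)$. The map $N_M\cap L\to\bar L$ is onto with kernel $Z\cap A$, and $N_M/(Z\cap A)\simeq N_{W_M}(U)\times\bar L$.
\end{lem}

\begin{proof}
The group $P$ centralizes $\bK$, since $|\bK_{\rm ad}^F|=|K|$. An element of $M$ that centralizes $P\cap A$ centralizes $\bA$, by Lemma \ref{lem:GL}(i) and Schur's lemma. This gives the first claim, and the second also follows from Lemma \ref{lem:GL}(i).

We have $N_M\cap L=Z\times C_{L'}(P)$. As $P$ centralizes $\bar L$, coprime action gives $L'=C_{L'}(P)(L'\cap A)$. Moreover $C_{L'}(P)\cap A$ lies in the $\ell$-group $Z(A)$, so it is trivial. This proves the third claim. The maps from $N_M$ onto $N_{W_M}(U)$ and $\bar L$ now give the isomorphism.
\end{proof}

We may thus regard $\Lambda$ as a set of irreducible characters of any of the groups $M$, $L$, $N_M$ and $N_M\cap L$. For $f\in\cC(M)$ and $g\in\cC(N_M)$, define
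\[f^\flat=\sum_{\lambda\in\Lambda}\langle\sR_L^Mf,\lambda\rangle\,\lambda\in\cC(M),\qquad
g^\flat=\sum_{\lambda\in\Lambda}\langle g_{N_M\cap L},\lambda\rangle\,\lambda\in\cC(N_M).\]

\begin{prop}\label{prop:flat}
Assume Hypothesis \ref{hyp:A}, and suppose that $\ell\nmid|(Z(\bM)/Z^\circ(\bM))^F|$. Then in $M$ we have $\ell\equiv0$, $f\equiv f^\flat$ and $g\equiv g^\flat$. If $f$ (respectively $g$) is irreducible, then $f^\flat$ (respectively $g^\flat$) is a multiple of a single element of $\Lambda$.
\end{prop}

\begin{proof}
We have already seen that $\ell\equiv0$. For semisimple $s\in M^*$, let $\bar s$ be its image in $\bA^*$. Let $\bM_s^*$ be the preimage of the Levi subgroup $C^\circ_{\bA^*}(\bar s)$, which is proper if $\bar s\neq1$. The component group of $C_{\bA^*}(\bar s)$ is an $\ell$-group, whereas $|C_{M^*}(s):C^\circ_{\bM^*}(s)^F|$ is prime to $\ell$. Therefore
\begin{equation}\label{eq:Ms}
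C^\circ_{\bM^*}(s)C_{M^*}(s)\leq\bM_s^*.
\end{equation}

Let $f\in\cE(M,s)$, and suppose first that $\bar s\neq1$. By \eqref{eq:Jordan}, $f$ is up to sign a Lusztig induction from a Levi subgroup $\bM_s$ dual to $\bM_s^*$. No $\ell$-subgroup of $M_s$ is picky, by Lemma \ref{lem:GL}(ii). So $f\equiv0$ by Lemma \ref{lem:Lusztig}(i). Also $f^\flat=0$, because the elements of $\Lambda$ lie in series with $\bar s=1$.

Suppose that $\bar s=1$. Then $f$ lies over a unipotent character of $A$. This extends to a character $\rho$ of $M$ pulled back from a unipotent character $\prod\rho_i$ of $\prod\PGL_{n_i}^{\eps_i}(q_i)$. By Gallagher's theorem, $f=\rho\lambda$ with $\lambda\in\Lambda$. Lusztig restriction of unipotent characters is compatible with passage to the adjoint group and with direct products. Hence $\sR_L^M\rho=m\cdot1_L$, where $m$ is the product of the multiplicities in Lemma \ref{lem:GL}(iii) for the $\rho_i$. That lemma gives $\rho\equiv m$. The variety defining $\sR_L^M$ is the disjoint union of the $M$-translates of its intersection with $\bA$. So its cohomology is induced from $\{(x,l)\in M\times L\mid xA=lA\}$, and $\sR_L^M$ commutes with multiplication by $\lambda$. Thus $f^\flat=m\lambda\equiv f$.

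Now let $g\in\Irr(N_M)$ lie over $\theta\in\Irr(Z)$, and suppose that $\theta$ is non-trivial on $Z\cap A$. Then $g^\flat=0$. The linear character $\theta\times1_{L'}$ corresponds to an element $s\in Z(\bL^*)^F$ with $\bar s\neq1$. By \eqref{eq:Ms}, the stabilizer of $\theta$ in $W_M$ lies in a proper Young subgroup. So the Sylow subgroups of the inertia group of $\theta$ in $N_M$ are not picky, by Lemma \ref{lem:GL}(ii). As $g$ is induced from this inertia group, $g\equiv0$.

If $\theta$ is trivial on $Z\cap A$, then $g=\nu\lambda$ with $\nu\in\Irr(N_{W_M}(U))$ and $\lambda\in\Lambda$, by Lemma \ref{lem:NM}. Thus $g^\flat=\nu(1)\lambda$. By Lemma \ref{lem:basic}(iii), $\nu$ is congruent in $W_M$ to the restriction of a character of $W_M$. The latter is an integral combination of permutation characters on Young subgroups, so it is congruent to an integer, by Lemma \ref{lem:GL}(ii). Inflating, comparing degrees and using $\ell\equiv0$, we obtain $\nu\equiv\nu(1)$ in $M$.
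\end{proof}

\subsection{Primes dividing the order of the centre}

Let $\wt M=\prod_{i=1}^t\GL_{n_i}^\eps(q)$ and $A=\prod_{i=1}^t\SL_{n_i}^\eps(q)$, where $\ell\mid q-\eps$ and each $n_i>1$ is a power of $\ell$. Let $\omega$ be a linear character of order $\ell$ of the first factor of $\wt M$, and put $\sigma=1+\omega+\dots+\omega^{\ell-1}$. By Lemma \ref{lem:GL}(i), congruences in $\wt M$ restrict to congruences in any group between $A$ and $\wt M$.

\begin{prop}\label{prop:centre}
\begin{enumerate}
\item Let $A\leq X\leq\wt M$. Every virtual character of $X$, or of a Sylow normalizer in $X$, is congruent in $X$ to an integral combination of characters of $X/A$.
\item We have $\sigma\equiv0$ in $\wt M$.
\item If $t\geq2$ and $M=\{x\in\wt M\mid\det x=1\}$, then $\ell\equiv0$, $f\equiv f^\flat$ and $g\equiv g^\flat$ in $M$, for all $f\in\cC(M)$ and $g\in\cC(N_M)$.
\end{enumerate}
\end{prop}

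\begin{proof}
(i) By Steinberg's restriction theorem, the simple $\overline{\mathbb F}_pA$-modules extend to $\wt M$. Since $\wt M/A$ is abelian, every irreducible $p$-Brauer character of $X$ is a restriction from $\wt M$. Brauer characters are restrictions of virtual characters. So any $f\in\cC(X)$ agrees on $p$-regular elements with some $\wt f\in\cC(\wt M)$.

If $\langle y\rangle\times Q\leq X$ with $Q$ picky, then $y$ is central in $\wt M$, by Lemma \ref{lem:GL}(ii). Thus $\langle y\rangle\times Q$ is a $p'$-group, and Lemma \ref{lem:Brauer} gives $f\equiv\wt f_X$. Now apply Proposition \ref{prop:flat} to $\wt M$. For the Sylow normalizer, use Lemma \ref{lem:basic}(iii).

(ii) We may assume that $t=1$, and we write $n=n_1$. Consider the linear character of $\GL_{n/\ell}^\eps(q)^\ell$ that equals $\omega^j$ on the $j$-th factor. By \eqref{eq:Jordan}, its Lusztig induction is $\pm\chi$ with $\chi\in\Irr(\wt M)$. We have $\chi\omega=\chi$ and $\chi(1)_\ell=\ell$, and $\chi\equiv0$ by Lemma \ref{lem:Lusztig}(i). So $\chi$ is induced from a character of $\ker\omega$ of $\ell'$-degree.

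By (i), it follows that $\sigma u\equiv\chi\equiv0$, where $u$ is a combination of linear characters with $\ell\nmid u(1)$. On a Sylow $\ell$-subgroup $P$, such a $u$ is invertible modulo $\ell$. As $\ell\equiv0$, we get $\sigma_P\equiv0$. Since $\omega$ is trivial on $\ell'$-elements, Lemma \ref{lem:Brauer} gives $\sigma\equiv0$.

(iii) Let $f\in\Irr(M)$ lie under $\wt f=\prod\wt f_i\in\Irr(\wt M)$. If $\wt f_M=f$, we restrict the congruence $\wt f\equiv\wt f^\flat$.

Otherwise $\wt f$ is fixed by a non-trivial character $\beta\circ\det$ of the cyclic group $\wt M/M$, and then so is each $\wt f_i$. Central characters show that $\beta$ has $\ell$-power order, so $\wt f_1\omega=\wt f_1$. Hence $\wt f^\flat$ is fixed by $\omega$. Being a multiple of one linear character, it is zero. The constituents of $\wt f_M$ are conjugate and all have the same image under $\flat$, so $f^\flat=0$.

On the other hand, the constituents of $\wt f_1$ on $\SL_{n_1}^\eps(q)$ have inertia group inside $\ker\omega$, because the quotient is cyclic. So $f$ is induced from $X=M\cap\ker\omega$, which has index $\ell$ in $M$ since $t\geq2$. By (i), $f$ is congruent to a multiple of $\sigma_M$ in the ring $\cC(M)$. By (ii), $f\equiv0$.

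By Lemma \ref{lem:GL}(i), $N_M$ is the intersection of $M$ with a Sylow normalizer of $\wt M$. The latter is a direct product of Sylow normalizers, and it maps onto $\wt M/A$. The same argument therefore applies to $g\in\Irr(N_M)$, with $N_M\cap X$ in place of $X$.
\end{proof}

\section{Reduction to the centralizer of $Z(P)$}\label{sec:red}

From now on we assume Hypothesis \ref{hyp:main} and use the notation of Section \ref{sec:Sylow}. Congruences are taken in $G$ unless we say otherwise. Put $\bM=C_\bG^\circ(Z(P))$. This group is normalized by $N$.

\begin{lem}\label{lem:picky}
Let $Q\leq P$ be picky. Then every $\ell'$-element of $C_G(Q)$ lies in $M$. If $\bM$ is a Levi subgroup containing $P$, then $C_\bG^\circ(Q)\leq\bM$.
\end{lem}

\begin{proof}
The centralizer of a finite $\ell$-group in $\bG$ is reductive, and its component group is an $\ell$-group. This follows by induction along a subnormal series with cyclic factors from the case of one semisimple automorphism \cite[Section 1]{DM}.

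Let $\bD=C_\bG^\circ(Q)$, and let $y\in C_G(Q)$ be an $\ell'$-element. Then $y\in D$, and $D\leq N$ by Lemma \ref{lem:basic}(iii). The groups $D$ and $Z(P)$ normalize each other, so $[Z(P),y]\leq Z(P)\cap D\leq O_\ell(D)$. As $\ell\geq5$ and ${}^2B_2(2)$ cannot occur as a factor, $O_\ell(\bD_{\rm ad}^F)=1$. Hence $O_\ell(D)$ is central in $D$, and $[Z(P),y,y]=1$. By coprime action $y$ centralizes $Z(P)$, so $y\in M$.

If $\bM$ is a Levi subgroup containing $P$, then $\bD\cap\bM=C_\bD(Z^\circ(\bM))$ is an $F$-stable Levi subgroup of $\bD$. It contains all $p$-elements of $D$. The $p$-part of the order of a proper Levi subgroup is smaller than $|D|_p$, so $\bD\leq\bM$.
\end{proof}

We distinguish three cases.
\begin{description}
\item[(a)] $\ell\nmid|W|$.
\item[(b)] $\ell\mid|W|$, and we are not in case (c).
\item[(c)] $G=\SL_n^\eps(q)$ with $n$ a power of $\ell$ and $\ell\mid q-\eps$, or $G=E_8(q)$ and $\ell=5$.
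\end{description}

\begin{lem}\label{lem:structure}
In case {\rm(a)}, we have $P=Z$, $N=H$ and $\bM=\bL$. In case {\rm(b)}, $\bM$ is a Levi subgroup containing $P$ that satisfies Hypothesis \ref{hyp:A}, with the same group $\bL$. Moreover, in case {\rm(b)} one of the following holds.
\begin{enumerate}
\item $W\leq C_m\wr S_w$ with $\ell\nmid m$, and $W_M$ is the Young subgroup of $S_w$ given by the $\ell$-adic expansion of $w$.
\item $|W|_\ell=\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\ell\geq5$ is good and $\ell\nmid|Z(G)|$, then every $e$-split Levi subgroup is the connected centralizer of the $\ell$-part of its finite centre \cite[Proposition 13.19]{CE04}. This settles case (a), except for Suzuki and Ree groups. For these, $P$ is central in $\bM$ and $|Z(\bM)/Z^\circ(\bM)|$ is a $\{2,3\}$-number. So $\ell\nmid|\bM_{\rm ad}^F|$, which forces $\bS$ to be central in $\bM$, that is, $\bM=\bL$.

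In case (b) we use the lists of $e$-split Levi subgroups and relative Weyl groups in \cite{BMM} and \cite[Section 3.5]{GM}. In classical types, $W$ is $G(m,1,w)$ or $G(m,2,w)$ with $m\mid2e$. Let $\bM_1\geq\bL$ be the $e$-split Levi subgroup whose relative Weyl group is the Young subgroup in (i). Each part $n_i>1$ contributes one of the following factors: $\SL_{n_i}((\eps q)^m)$ if $G=\SL_n^\eps(q)$, and otherwise $\SL_{n_i}(q^e)$ for odd $e$ or $\SL_{n_i}^{-}(q^{e/2})$ for even $e$.

In exceptional types the possibilities are $E_6$ with $(\ell,e)=(5,1)$; ${}^2E_6$ with $(\ell,e)=(5,2)$; $E_7$ with $\ell\in\{5,7\}$ and $e\leq2$; and $E_8$ with $\ell=7$ and $e\leq2$. Here $|W|_\ell=\ell$, and we let $\bM_1\geq\bL$ be an $e$-split Levi subgroup of type $A_{\ell-1}$.

In all cases $\bM_1$ satisfies Hypothesis \ref{hyp:A} and has $\ell'$-index. After conjugating by $H$, we have $P\leq M_1$, and $Z(P)=Z(\bM_1)^F_\ell$ by Lemma \ref{lem:NM}. If $\ell\nmid|Z(G)|$, then $\bM=\bM_1$ by the result quoted above. Otherwise $G=\SL_n^\eps(q)$ with $\ell\mid\gcd(n,q-\eps)$, and $\bM_1$ is block diagonal with all block sizes divisible by $\ell$. Then $Z(P)$ contains all block scalar matrices of order $\ell$, and again $\bM=\bM_1$.
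\end{proof}

\begin{prop}\label{prop:reduction}
In cases {\rm(a)} and {\rm(b)}, let $f\in\cC(G)$ and $g\in\cC(N)$, and put $N_M=N\cap M$. If $\sR_M^Gf$ and $g$ have congruent restrictions to $N_M$, then $f_N\equiv g$. If moreover $g=0$, then $f\equiv0$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:picky} and \ref{lem:Lusztig}(ii), we have $f_M\equiv\sR_M^Gf$. By Lemma \ref{lem:picky}, every subgroup $\langle y\rangle\times Q$ with $Q\leq P$ picky lies in $N_M$. Apply Lemma \ref{lem:Brauer} to $N$ and to $G$.
\end{proof}

\begin{prop}\label{prop:casec}
In case {\rm(c)}, we have $\ell\equiv0$, and every virtual character of $G$ or $N$ is congruent to its degree. Moreover, $\bL$ is a torus and $C_\bG^\circ(Z)=\bL$.
\end{prop}

\begin{proof}
For $\SL_n^\eps(q)$, the congruences follow from Lemma \ref{lem:GL}(iii) and Proposition \ref{prop:centre}(i), and the last claim is clear.

Let $G=E_8(q)$ and $\ell=5$. By \cite[Table 5.1]{LSS}, there is an element $z\in G$ of order $5$ with centralizer
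\[\bC=(\SL_5\times\SL_5)/\mu,\qquad\mu=\{(\zeta,\zeta^c)\mid\zeta^5=1\},\quad c=\pm2,\]
whose rational structure is as follows. If $q$ is $\pm2$ modulo $5$, then $C\simeq\SL_5^-(q^2)$. If $5\mid q-\eps$, then $F$ stabilizes both factors, with fixed points $\SL_5^\eps(q)$. In this case $N_G(\bC)/C$ is cyclic of order $4$, generated by an element $\tau$ whose square inverts the centre of $\SL_5\times\SL_5$.

Comparing orders, we may assume that $P\leq C$ and that $\bL$ is the diagonal torus of $\bC$. Then $z\in Z\cap Z(P)$. Hence $\bM\leq\bC$, and $C_\bG^\circ(Z)=C_\bC^\circ(Z)=\bL$.

Let $f\in\cC(G)$. We claim that, in $C$, we have $5\equiv0$ and $f_C$ is congruent to an integer. For $\SL_5^-(q^2)$ this is the case already treated. Otherwise $C=X/Z_0$, where
\[X=\{(x_1,x_2)\in\GL_5^\eps(q)^2\mid\det x_2=(\det x_1)^c\}\]
and $Z_0$ consists of the scalar pairs $(a,a^c)$. By Proposition \ref{prop:centre} and Lemma \ref{lem:basic}(ii), we have $5\equiv0$, $\sigma\equiv0$ and $f_C\equiv\sum_{j=0}^4c_j\omega^j$ for some integers $c_j$. Here $\omega$ generates the character group of $X/AZ_0\simeq H^1(F,\mu)\simeq\mu$, on which $\tau$ acts with order $4$. Summing over the powers of $\tau$ gives
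\[4f_C\equiv4c_0+(c_1+\dots+c_4)(\sigma-1),\]
and the claim follows.

By Lemmas \ref{lem:picky} and \ref{lem:Brauer}, $5\equiv0$ and $f\equiv f(1)$ in $G$. The assertion for $N$ follows from Lemma \ref{lem:basic}(iii).
\end{proof}

\section{Parametrization of minimal $e$-Harish-Chandra series}\label{sec:HC}

We need the parametrization underlying the bijections of \cite{Mal,CS17}, with control of multiplicities. It is assembled from known results.

\begin{theo}\label{thm:HC}
\begin{enumerate}
\item Every $\lambda\in\Irr(L)$ extends to its stabilizer $H_\lambda$.
\item There is an injection $\psi\mapsto\chi_\psi$ from $\Irr(H)$ to $\Irr(G)$ such that $\sR_L^G\chi_\psi=\pm\psi_L$. Moreover $\sR_L^G\chi=0$ for every $\chi\in\Irr(G)$ outside its image.
\end{enumerate}
\end{theo}

\begin{proof}
For Frobenius endomorphisms, (i) is due to Sp\"ath \cite{S09,S10}. For Suzuki and Ree groups, $\bL$ is a torus, and either $W$ is cyclic or $p=2$ and $H$ splits over $L$.

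We turn to (ii). In exceptional types all components of $\bL$ have type $A$. The Mackey formula holds unless $G$ is ${}^2E_6(2)$, $E_7(2)$ or $E_8(2)$ \cite{BoM}. In these three groups $\bL$ has connected centre, so all class functions on $L$ are uniform. Thus $R_L^G$ never depends on the parabolic subgroup, and $\sR_L^G\chi$ is always $H$-invariant.

\emph{Step 1: connected centre.} Let $\bG\leq\wt\bG$ be a regular embedding, with $\wt\bG=\bG$ if $Z(\bG)=1$. Define $\wt L$ and $\wt H$ from $\bS$ as before, and put $\mathcal K=\Irr(\wt G/G)$. Jordan decomposition commutes up to sign with $R_{\wt L}^{\wt G}$. In classical types this is \cite[Theorem 4.7.2]{GM}. In the remaining types it holds because all class functions on $\wt L$ are uniform. Transporting the decomposition of unipotent characters in \cite[Theorem 3.2]{BMM} therefore gives
\[R_{\wt L}^{\wt G}\wt\lambda=\sum_{\eta\in\Irr(W_{\wt\lambda})}\pm\eta(1)\,\wt\chi_{\wt\lambda,\eta}\qquad(\wt\lambda\in\Irr(\wt L)).\]
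Here $\wt\chi_{\wt\lambda,\eta}$ is irreducible, and it depends exactly on the $\wt H$-class of $(\wt\lambda,\eta)$. The labels can be chosen so that $\wt\chi_{\wt\lambda\beta,\eta}=\wt\chi_{\wt\lambda,\eta}\beta$ for $\beta\in\mathcal K$. For these equivariance properties see \cite[Section 3]{CS13}, \cite[Section 6]{CS17} and \cite[Section 3.1]{R22}.

Condition $\mathbf B(e)$ of Cabanes--Sp\"ath, whose proof was completed in \cite{CS}, states two things. Every character of $H$ extends to its stabilizer in $\wt H$. There is also a choice of extensions $\wt\lambda^+\in\Irr(\wt H_{\wt\lambda})$ of the characters $\wt\lambda$ that is equivariant under $\wt H$ and $\mathcal K$. If $\wt\bG=\bG$, then (i) already provides this. The rule
\[\wt\psi=\Ind_{\wt H_{\wt\lambda}}^{\wt H}(\wt\lambda^+\eta)\longmapsto\wt\chi_{\wt\lambda,\eta}\]
is then a $\mathcal K$-equivariant injection with the properties in (ii) for $\wt G$.

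\emph{Step 2: the constituents of $\sR_L^G\chi$ form at most one $H$-orbit.} This is a case of Rossi's disjointness theorem \cite{R24}, and we include the argument. Let $\lambda\in\cE(L,s)$ and $\lambda'\in\cE(L,s')$ be constituents. Then $s$ and $s'$ are $G^*$-conjugate. The Sylow theorem for tori \cite{BM} in $C^\circ_{\bG^*}(s)$ shows that they are conjugate under $N_{G^*}(\bL^*)$. So we may assume that $s=s'$. If $\bL$ is a torus, we are done.

Otherwise $\ell$ is good and $\ell\nmid|Z(G)|$. The element $s_\ell$ is central in $\bL^*$, and $\bG_1^*=C^\circ_{\bG^*}(s_\ell)$ is a Levi subgroup containing $C^\circ_{\bG^*}(s)C_{G^*}(s)$. Let $\bG_1\geq\bL$ be dual to it, and let $\widehat s_\ell$ be the linear character of $G_1$ attached to $s_\ell$. By \eqref{eq:Jordan}, $\chi=\pm R_{G_1}^G(\widehat s_\ell\chi_1)$, where $\chi_1$ occurs in both $R_L^{G_1}(\widehat s_\ell^{\,-1}\lambda)$ and $R_L^{G_1}(\widehat s_\ell^{\,-1}\lambda')$. These come from $e$-cuspidal pairs in $\ell'$-series. For good $\ell\geq5$, the conjugacy classes of such pairs label the $\ell$-blocks of $G_1$, and all constituents of the Lusztig induction lie in the labelled block (\cite[Theorem 4.1]{CE99}, \cite[Theorem A]{KM}). So the two pairs are conjugate under $N_{G_1}(\bL)$. This group fixes $\widehat s_\ell$, so $\lambda$ and $\lambda'$ are $H$-conjugate.

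\emph{Step 3: descent.} Restriction from $\wt G$ to $G$ is multiplicity-free \cite{Lus}, and so is restriction from $\wt H$ to $H$. If $\wt\psi\mapsto\wt\chi$, then the two characters have the same stabilizer in $\mathcal K$. Hence their restrictions have the same number of constituents, say $\psi_1,\dots,\psi_r$ and $\chi_1,\dots,\chi_r$. Both sets are permuted transitively by $\wt L$, and
\[\sum_i\sR_L^G\chi_i=\pm\sum_i(\psi_i)_L.\]
By Step 2 and Clifford's theorem, each term is a multiple of one $H$-orbit sum. On each side the multiple is independent of $i$, and the orbits that occur form one $\wt L$-class and occur equally often. After renumbering, we get $\sR_L^G\chi_i=\pm(\psi_i)_L$.

We do this for one $\wt\psi$ in each $\mathcal K$-orbit, and put $\chi_{\psi_i}=\chi_i$. Any other $\chi$ lies under a character $\wt\chi$ with $\sR_{\wt L}^{\wt G}\wt\chi=0$. Step 2 excludes cancellation between the conjugates of $\chi$, so $\sR_L^G\chi=0$.
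\end{proof}

\section{Degree congruences for relative Weyl groups}\label{sec:IN}

Call a bijection between sets of characters \emph{good} if it preserves degrees modulo $\ell$ up to sign. Say that a finite group $X$, with Sylow normalizer $N_X$, satisfies (IN) if there is a good bijection $\Irr_{\ell'}(X)\to\Irr_{\ell'}(N_X)$. This holds for groups with cyclic Sylow $\ell$-subgroups \cite[Theorem 2.1]{IN} and for symmetric groups \cite{Fong}.

\begin{lem}\label{lem:Clifford}
Let $B$ be an abelian normal subgroup of $X$, and let $Q$ be a Sylow $\ell$-subgroup with normalizer $N_X$. Suppose that for every $Q$-invariant $\beta\in\Irr(B)$ there is a good bijection
\[\Irr_{\ell'}(X_\beta\mid\beta)\to\Irr_{\ell'}\big((N_X)_\beta\mid\beta_{N_X\cap B}\big).\]
Then $X$ satisfies {\rm(IN)}.
\end{lem}

\begin{proof}
We have $N_X\cap B=B_\ell\times C_{B_{\ell'}}(Q)$. So restriction is an $N_X$-equivariant bijection between the $Q$-invariant characters of $B$ and those of $N_X\cap B$. Each character of $X$ or $N_X$ of $\ell'$-degree lies over exactly one $N_X$-orbit of such characters. The Clifford correspondences multiply degrees by $|X:X_\beta|$ and $|N_X:(N_X)_\beta|$, and these indices agree modulo $\ell$ by Sylow's theorem.
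\end{proof}

\begin{prop}\label{prop:monomial}
Let $\ell\nmid m$, and let $Y\leq S_w$ be the Young subgroup given by the $\ell$-adic expansion of $w$. Then every group $X$ with $Y\leq X\leq C_m\wr S_w$ satisfies {\rm(IN)}.
\end{prop}

\begin{proof}
Let $Q$ be a Sylow $\ell$-subgroup of $Y$, and hence of $X$. Put $B=X\cap C_m^w$. Since $Q$ and $Y$ have the same orbits, $Y$ centralizes $C_B(Q)$ and normalizes $[B,Q]=B\cap[C_m^w,Q]$. So every $Q$-invariant $\beta\in\Irr(B)$ is $Y$-invariant. By Lemma \ref{lem:Clifford} we may assume that $X$ fixes $\beta$, and consider only the characters over $\beta$.

The normal closure $X_0$ of $Y$ in $X$ is generated by reflections lying over transpositions. Its image in $S_w$ is a Young subgroup $\bar X_0$ whose non-trivial parts have size at least $\ell$. Choose generating reflections over a spanning forest of the graph of these transpositions. After conjugation by a diagonal matrix, they become permutation matrices. This shows that $X_0\cap B$ is generated by the $\bar X_0$-conjugates of certain matrices ${\rm diag}(a,a^{-1})$, each supported in one part. The parts have size at least $3$, and
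\[{\rm diag}(a,a^{-1},1)={\rm diag}(a,1,a^{-1})\,{\rm diag}(1,a,a^{-1})^{-1}.\]
Hence $X_0\cap B=[X_0\cap B,X_0]\leq\ker\beta$.

Pass to $X/\ker\beta$, keeping the notation. Now $B$ is central, and $X_0\simeq\prod_dS_d^{t_d}$ is normal of $\ell'$-index and meets $B$ trivially. The action on the non-trivial parts gives a homomorphism $\pi:X\to\prod_dS_d\wr S_{t_d}$. It kills $B$ and identifies $X_0$ with the base group. We may arrange that $\pi(Q)=\prod_dQ_d^{t_d}$, with $Q_d$ a Sylow subgroup of $S_d$.

Choosing a good bijection for each $S_d$ yields a good $N_X(Q)$-equivariant bijection $\eta\mapsto\eta^*$ from $\Irr_{\ell'}(X_0)$ to $\Irr_{\ell'}(N_{X_0}(Q))$. Characters of the base group of a wreath product extend to their stabilizers. Pulling back along $\pi$, we find extensions of $\eta$ and $\eta^*$ to their stabilizers in $X$ and $N_X(Q)$ that are trivial on $B$. Since $X/X_0\simeq N_X(Q)/N_{X_0}(Q)$, Gallagher's theorem and the Clifford correspondence now give the required good bijection over $\beta$.
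\end{proof}

\begin{prop}\label{prop:INc}
In case {\rm(c)}, the group $G$ satisfies {\rm(IN)}.
\end{prop}

\begin{proof}
By Proposition \ref{prop:casec}, we may apply Lemma \ref{lem:Lusztig}(ii) to $\bL$ and the family of conjugates of proper subgroups of $Z$. It shows that $\chi(1)$ and $\sR_L^G\chi(1)$ agree modulo $\ell$. So Theorem \ref{thm:HC}(ii) gives a good bijection $\Irr_{\ell'}(H)\to\Irr_{\ell'}(G)$. By Lemma \ref{lem:Clifford} for $L\unlhd H$, Theorem \ref{thm:HC}(i) and Gallagher's theorem, it remains to prove (IN) for each stabilizer $W_\lambda$ containing $U$.

Let $G=\SL_n^\eps(q)$. Then $W_\lambda$ is the stabilizer in $S_n$ of a diagonal element of $\PGL_n$. Being transitive, it has the form $S_{n/d}\wr C_d$. This group has $\ell'$-index only for $d=1$ and $d=\ell$, and the first case is known. Let $d=\ell$, and let $Q$ be a Sylow subgroup of $S_{n/\ell}$. The characters of $\ell'$-degree of $W_\lambda$ are the $\ell$ extensions of each $\eta\times\dots\times\eta$ with $\eta\in\Irr_{\ell'}(S_{n/\ell})$, and they have degree $\eta(1)^\ell$. Also
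\[N_{W_\lambda}(U)/U'\simeq N_{S_{n/\ell}}(Q)/Q'\times C_\ell.\]
So (IN) follows from the case of $S_{n/\ell}$.

Let $G=E_8(q)$. If $e=4$, then $|W|_5=5$, and $U$ is cyclic. If $e\leq2$, then $W_\lambda$ is a reflection subgroup of $W=W(E_8)$ of order divisible by $25$. So it is $S_5\times S_5$ or $W$, and only $W$ needs attention. Its character degrees prime to $5$ are as follows \cite[Section 13.2]{Car}, with multiplicities in brackets.
\begin{align*}
\pm1\bmod5:\quad&1\,[2],\ 56\,[2],\ 84\,[2],\ 1134,\ 1296\,[2],\ 1344\,[3],\ 2016,\ 4096\,[4],\ 4536\,[3];\\
\pm2\bmod5:\quad&8\,[2],\ 28\,[2],\ 112\,[2],\ 168,\ 448\,[3],\ 567\,[2],\ 972\,[2],\ 1008\,[2],\\
&2268\,[2],\ 2688,\ 7168.
\end{align*}
Each class contains $20$ characters.

On the local side, let $F_{20}$ be the Frobenius group of order $20$. Then $N_W(U)=(F_{20}\times F_{20}).C_4$, the element $-1$ maps to the involution of $C_4$, and $N_W(U)/\langle-1\rangle\simeq F_{20}\wr C_2$. So some linear character of $N_W(U)$ is non-trivial on $-1$. The degrees of $N_W(U)$ are therefore those of $F_{20}\wr C_2$, each taken twice. The latter are $1\,[8]$, $2\,[6]$, $8\,[4]$ and $16\,[2]$. Again each class contains $20$ characters.
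\end{proof}

\section{Proof of Theorem \ref{thm:A} and Theorem \ref{thm:B}}\label{sec:proof}

If $\ell\nmid|G|$, there is nothing to prove, so assume Hypothesis \ref{hyp:main}. Elements of $\cI_X(X)$ and $\cI_X(N)$ have degree divisible by $\ell$, and Theorem \ref{thm:B}(i) implies (pRes) and (pInd). Hence it suffices to prove (IRC), to show that irreducible characters of degree divisible by $\ell$ are congruent to $0$, and to show that $\ell\equiv0$ when $P$ is non-abelian. We first take $X=G$.

\subsection{Case (a)}

Here $P$ is abelian, $N=H$ and $\bM=\bL$. By Theorem \ref{thm:HC} and Proposition \ref{prop:reduction}, we have $(\chi_\psi)_N\equiv\pm\psi$ for all $\psi\in\Irr(N)$. Every other irreducible character of $G$ is congruent to $0$. All $\psi\in\Irr(N)$ have $\ell'$-degree, by It\^o's theorem. Comparing degrees shows that the $\chi_\psi$ are exactly the elements of $\Irr_{\ell'}(G)$. This proves both theorems in case (a).

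\subsection{Case (b)}

The order of $(Z(\bM)/Z^\circ(\bM))^F$ divides $|Z(G)|$. So Proposition \ref{prop:flat} applies to $M$ if $\ell\nmid|Z(G)|$, and otherwise Proposition \ref{prop:centre}(iii) applies. Thus $\ell\equiv0$, $f\equiv f^\flat$ and $g\equiv g^\flat$ for all $f\in\cC(M)$ and $g\in\cC(N_M)$. Lemmas \ref{lem:picky} and \ref{lem:Brauer} show that $\ell\equiv0$ also holds on $G$.

The set $\Lambda$ is $N$-stable, and its elements are fixed by $P$. Hence two of them are $H$-conjugate only if they are $N$-conjugate. For an $N$-orbit $\cO\subseteq\Lambda$, let $[\cO]\in\cC(N_M)$ be the sum of its elements. The degree of $[\cO]$ is prime to $\ell$, since $P$ fixes $\cO$ pointwise and $L$ has a central Sylow $\ell$-subgroup. Fix $\lambda\in\cO$, and let $\lambda^+$ be an extension of $\lambda$ to $H_\lambda$.

The characters of $H$ over $\lambda$ are the $\psi=\Ind_{H_\lambda}^H(\lambda^+\eta)$ with $\eta\in\Irr(W_\lambda)$. Write $\chi_{\lambda,\eta}=\chi_\psi$. By transitivity of Lusztig restriction and Theorem \ref{thm:HC},
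\begin{equation}\label{eq:global}
(\sR_M^G\chi_{\lambda,\eta})_{N_M}\equiv\pm\eta(1)[\cO].
\end{equation}
If $\chi\in\Irr(G)$ is not of this form for any $\cO$, then $(\sR_M^G\chi)^\flat=0$.

By Lemma \ref{lem:NM}, $\lambda$ restricts irreducibly to $N\cap L$, and this restriction has stabilizer $N_\lambda$ in $N$. It extends to $(\lambda^+)_{N_\lambda}$, and $N_\lambda/(N\cap L)\simeq N_{W_\lambda}(U)$. So the characters of $N$ over it are the $\psi_{\lambda,\nu}=\Ind_{N_\lambda}^N((\lambda^+)_{N_\lambda}\nu)$ with $\nu\in\Irr(N_{W_\lambda}(U))$. They satisfy
\begin{equation}\label{eq:local}
(\psi_{\lambda,\nu})_{N_M}\equiv\nu(1)[\cO].
\end{equation}
If $\psi\in\Irr(N)$ is not of this form for any $\cO$, then $(\psi_{N_M})^\flat=0$.

Now use Proposition \ref{prop:reduction} and $\ell\equiv0$, and compare degrees. We find that $\Irr_{\ell'}(G)$ consists of the $\chi_{\lambda,\eta}$ with $\ell\nmid\eta(1)$, and that $\Irr_{\ell'}(N)$ consists of the $\psi_{\lambda,\nu}$ with $\ell\nmid\nu(1)$. All other irreducible characters of $G$ and $N$ are congruent to $0$. This proves Theorem \ref{thm:B}.

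Finally, $W_M\leq W_\lambda\leq W$. By Lemma \ref{lem:structure}, either Proposition \ref{prop:monomial} applies to $W_\lambda$, or $W_\lambda$ has cyclic Sylow $\ell$-subgroups. In both cases there is a good bijection $\eta\mapsto\eta^*$ from $\Irr_{\ell'}(W_\lambda)$ to $\Irr_{\ell'}(N_{W_\lambda}(U))$. Define $\Omega(\chi_{\lambda,\eta})=\psi_{\lambda,\eta^*}$. By \eqref{eq:global}, \eqref{eq:local} and Proposition \ref{prop:reduction}, we have $\chi_N\equiv\pm\Omega(\chi)$ for all $\chi\in\Irr_{\ell'}(G)$. This is (IRC).

\subsection{Case (c)}

Proposition \ref{prop:casec} gives Theorem \ref{thm:B}. It also shows that any good bijection $\Irr_{\ell'}(G)\to\Irr_{\ell'}(N)$ satisfies (IRC). Such a bijection exists by Proposition \ref{prop:INc}.

\subsection{Central quotients}

Let $X=G/Z_0$ with $Z_0\leq Z(G)$. The Sylow normalizer of $X$ is $N/Z_0$. By Lemma \ref{lem:basic}(ii), taking $Z_0$-fixed points preserves congruences, so Theorem \ref{thm:B} passes to $X$.

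Let $\chi\in\Irr_{\ell'}(G)$, and take fixed points in $\chi_N\equiv\pm\Omega(\chi)$. If exactly one of $\chi$ and $\Omega(\chi)$ were trivial on $Z_0$, we would obtain a character of $\ell'$-degree congruent to $0$, which is impossible. So $\Omega$ restricts to a bijection $\Irr_{\ell'}(X)\to\Irr_{\ell'}(N/Z_0)$, and this bijection satisfies (IRC). This completes the proof of both theorems.\qed

\end{document}
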